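# A short proof that the 1-, 2-, and 3-characters determine a group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoehnke and Johnson showed that a finite group can be recovered from the 1-, 2-, and 3-characters of its irreducible representations. A short, self-contained proof is given here, valid over every field allowed in their theorem. Neither Scott's theorem on half-isomorphisms nor Mansfield's lemma is assumed. The main step is to write an element as a product of two noncommuting factors and intersect two sets of at most two elements each.

## 1. Introduction

Let $G$ be a finite group, and attach a variable $x_g$ to each of its elements. The *group determinant* is the polynomial $\Theta_G=\det(x_{gh^{-1}})_{g,h\in G}$. In order to factorise it, Frobenius [Fr] associated with each irreducible character $\chi$ a sequence of functions $\chi^{(k)}$ on $G^k$, now called its *$k$-characters*.

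Brauer [Br] asked what data, taken together with the character table, would suffice to identify a group. Formanek and Sibley [FS] proved that $\Theta_G$ determines $G$, and Hoehnke and Johnson [HJ] showed that the $k$-characters with $k\le 3$ already do so. By examples of Johnson and Sehgal [JS], those with $k\le 2$ do not.

The argument of [HJ] has two parts. The first recovers the unordered pairs $\{ab,ba\}$ from the theory of norm-type forms. The second passes from these pairs to the multiplication by quoting an exercise of Bourbaki [Bo, §4, Exercise 26]. This exercise is Scott's theorem [S] that a *half-isomorphism* of groups, meaning a bijection $\varphi$ with $\varphi(ab)\in\{\varphi(a)\varphi(b),\varphi(b)\varphi(a)\}$ for all $a,b$, is an isomorphism or an anti-isomorphism.

The first part can be done by elementary means, as in Mansfield's treatment [M] of the group determinant and in the direct proof over $\mathbb C$ by Buchstaber and Rees [BR, §4]. The difficulty lies in the second. Mansfield handles it by a lemma whose proof is described in [BR] as elementary but tricky, and to which [BR] devotes an appendix. Scott's method, of which an extension to Moufang loops is given in [KSV], supposes that some element has the order of multiplication preserved against one partner and reversed against another. It then derives a contradiction from words in these three elements.

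The simplification offered here is to factorise the element instead. Any one factorisation into noncommuting elements settles its products with the whole group at once. This is step (iii) below, which to my knowledge is new. The other ingredients are known. Step (i) is a form of the trace argument in [BR, Theorem 17]. Step (ii) is the classical fact that Jordan homomorphisms preserve $abc+cba$ (see [JR]). Step (iv) is a variant of the usual argument that a group is not a union of two proper subgroups, which is applied to the same two subsets in [KSV, §2]. All four steps are proved in full.

## 2. 3-characters and triple products

We prove the theorem of [HJ] in the following explicit form.

**Theorem.** *Let $G$ be a finite group and let $K$ be an algebraically closed field whose characteristic is not $2$ and does not divide $|G|$. Let $\chi_1,\dots,\chi_r$ be the irreducible characters of $G$ over $K$. Suppose that $H$ is a group with irreducible characters $\psi_1,\dots,\psi_r$ over $K$, and that $f\colon G\to H$ is a bijection with*
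$$\chi_j^{(k)}(g_1,\dots,g_k)=\psi_j^{(k)}\bigl(f(g_1),\dots,f(g_k)\bigr)$$
*for $j=1,\dots,r$, $k=1,2,3$, and all $g_i\in G$. Then $f$ is an isomorphism or an anti-isomorphism. In particular, $G\cong H$.*

The functions in the statement are defined by
$$\chi^{(1)}(a)=\chi(a),\qquad \chi^{(2)}(a,b)=\chi(a)\chi(b)-\chi(ab),$$
$$\begin{aligned}\chi^{(3)}(a,b,c)={}&\chi(a)\chi(b)\chi(c)-\chi(a)\chi(bc)-\chi(b)\chi(ac)\\&-\chi(c)\chi(ab)+\chi(abc)+\chi(acb).\end{aligned}$$
From representation theory we need only that the regular character $\rho$ of $G$, which is $|G|$ at the identity and $0$ elsewhere, is a sum of irreducible characters.

*Proof.* Transfer the multiplication of $H$ to $G$ by putting $a*b=f^{-1}(f(a)f(b))$. Extend $*$ bilinearly, and the characters linearly, to the group algebra $KG$. Juxtaposition always denotes the original product, and $a,b,c$ denote elements of $G$.

**(i) The symmetrised products agree.** Let $\chi=\chi_j$. The hypothesis for $k=1$ says that $\psi_j\circ f=\chi$. The hypotheses for $k=2$ and $k=3$ then give, in turn,
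$$\chi(a*b)=\chi(ab),\qquad \chi(c*a*b+c*b*a)=\chi(cab+cba).$$
By the first equation, the left side of the second equals $\chi\bigl(c(a*b+b*a)\bigr)$. Thus $\chi(cu)=0$ for all $c$, where $u=a*b+b*a-ab-ba$. This holds for every irreducible $\chi$, so $\rho(cu)=0$. But $\rho(cu)$ is $|G|$ times the coefficient of $c^{-1}$ in $u$, and $|G|\neq0$ in $K$. Hence $u=0$, that is,
$$a*b+b*a=ab+ba.\tag{1}$$

**(ii) The symmetrised triple products agree.** In any associative algebra the operation $x\bullet y=xy+yx$ satisfies
$$2(abc+cba)=(a\bullet b)\bullet c+a\bullet(b\bullet c)-b\bullet(a\bullet c).$$
By (1), our two products on $KG$ give the same operation $\bullet$. Dividing by $2$, we obtain
$$a*b*c+c*b*a=abc+cba.\tag{2}$$
Since $2\ne0$ in $K$, two group elements cannot cancel in a sum. So (1) and (2) imply
$$\{a*b,\ b*a\}=\{ab,\ ba\},\qquad a*b*c\in\{abc,\ cba\}.\tag{3}$$

**(iii) Each element multiplies on one side.** Call $g\in G$ *left* if $g*c=gc$ for all $c$, and *right* if $g*c=cg$ for all $c$. We claim that every element is left or right.

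A central element is both, by (3). If $g$ is not central, choose $a$ not commuting with $g$ and put $b=a^{-1}g$, so that $g=ab\ne ba$. By (3), $g$ equals $a*b$ or $b*a$. For every $c$ we have $cab\neq cba$ and $abc\neq bac$, so applying both parts of (3) to $g*c$ gives
$$\begin{aligned}g*c&\in\{abc,\ cab\}\cap\{abc,\ cba\}=\{gc\}&&\text{if } g=a*b,\\ g*c&\in\{abc,\ cab\}\cap\{bac,\ cab\}=\{cg\}&&\text{if } g=b*a.\end{aligned}$$
This proves the claim.

**(iv) All elements multiply on the same side.** Suppose that $g$ is not right and $h$ is not left. By (iii), $g$ is left, $h$ is right, and neither is central. Then $gh=g*h$, and for all $c$,
$$(gh)*c=g*(h*c)=gch.$$
If $gh$ is left, this reads $ghc=gch$, so $h$ is central. If $gh$ is right, it reads $cgh=gch$, so $g$ is central. Both are impossible.

Hence either every element is left and $f$ is an isomorphism, or every element is right and $f$ is an anti-isomorphism. In the second case $g\mapsto f(g^{-1})$ is an isomorphism. ∎

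Step (i) can also be carried out directly with $\chi=\rho$. The same proof therefore shows that the 1-, 2-, and 3-characters of the regular representation alone determine $G$, which is the form of the result given over $\mathbb C$ in [BR, Theorem 21].

Steps (ii)–(iv) use neither characters nor finiteness. If two group laws on any set satisfy $\{a*b,b*a\}=\{ab,ba\}$ for all $a,b$, then (1) holds in $\mathbb QG$, and these steps show that the laws are equal or opposite. This proves Mansfield's lemma [M], as stated in [BR, Lemma 22], for arbitrary groups.
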